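# Short proofs of the stability and computation theorems for twist invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Yakimov proved that their twist invariants of graded and filtered algebras do not change when a polynomial variable is adjoined. We give a one-page proof, whose main step is to substitute a scalar for the variable in a commutator identity. It also closes a gap in the original argument. We then prove their formulas for the invariants directly from the defining relations, without the theory of prime elements in CGL extensions.

## 1. Statements and previous work

All algebras are unital algebras over a field $K$. For a semiprime right Goldie algebra $B$ with quotient ring $Q=\operatorname{Fract}B$, the *Alev–Dumas invariant* [AD] is
$$\operatorname{AD}(B)=K^\times\cap[Q^\times,Q^\times].$$

Let $A$ be graded by an abelian group $\Gamma$. A cocycle $c\in Z^2(\Gamma,K^\times)$ defines a twist $A^c$, with product $a*b=c(\deg a,\deg b)\,ab$ on homogeneous elements. We normalize cocycles by $c(0,0)=1$, which does not change the twists up to isomorphism. Goodearl and Yakimov [GY] define
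$$\operatorname{tw}_\Gamma(A)=\bigcap_c\operatorname{AD}(A^c).$$
As in [GY], this notation presupposes that the twists are semiprime right Goldie. Section 3 removes that proviso.

Now let $K$ be infinite, and let $A$ be finitely generated, with a filtration $F_0A\subseteq F_1A\subseteq\cdots$ by finite-dimensional subspaces. The filtered automorphisms form a linear algebraic group $\operatorname{Aut}_{\rm fl}A$. A *torus* means a split torus $H\cong(K^\times)^r$. A torus in $\operatorname{Aut}_{\rm fl}A$ grades $A$ by its character group $X(H)$, and one defines
$$\operatorname{tw}(A)=\operatorname{tw}_{X(H)}(A)\qquad\text{for a maximal torus }H.$$
The choice of $H$ is immaterial, since maximal split tori are conjugate [CGP, Theorem C.2.3]. Conjugacy only makes the notation unambiguous; our proof does not use it.

The main theorem of [GY] is the following. The assumption that $K$ is infinite is a standing one there from §6.1 on.

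**Theorem A** ([GY, Theorem 8.2]). *Let $K$ be infinite and let $A$ be a semiprime right Goldie algebra. Then $A[x]$ is semiprime right Goldie, and the following hold.*

*(a) If $A$ is graded by an abelian group $\Gamma$ and $\deg x=(0,1)\in\Gamma\times\mathbb Z$, then*
$$\operatorname{tw}_{\Gamma\times\mathbb Z}(A[x])=\operatorname{tw}_\Gamma(A).$$

*(b) Suppose $A$ is finitely generated and filtered as above, with $F_0A=K$. Then so is $A[x]$, with $F_k(A[x])=\bigoplus_{j=0}^k(F_jA)x^{k-j}$, and*
$$\operatorname{tw}(A[x])=\operatorname{tw}(A).$$

The other principal results of [GY] compute the invariant for algebras with one quantum cluster and for CGL extensions. They are stated and proved in Section 4 as Theorems B and C.

### The known proofs

The only earlier proofs I know of these three theorems are those in [GY].

The core of Theorem A is the equality $\operatorname{AD}(B[x])=\operatorname{AD}(B)$. In [GY, Proposition 7.1] it is reduced to $B=M_n(D)$, with $D$ a division ring. The proof then passes to Laurent series and inverts the lowest coefficients of units of $M_n(D)((x))$. This works for $n=1$ but has a gap for $n>1$: the unit $\operatorname{diag}(1,x)$ has lowest coefficient $\operatorname{diag}(1,0)$. A second argument [GY, Theorem 7.5] uses specialization. It requires $K$ to be algebraically closed, and it relies on an explicit calculus of Ore fractions and on the patch topology of the prime spectrum.

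The proof of Theorem C uses the classification of homogeneous prime elements of CGL extensions, the resulting embedding in a quantum torus, and results on interval subalgebras from [GY1, GY2].

### What is new

1. For Theorem A, one partial-fraction map shows that almost every scalar can be substituted for $x$. This needs no reduction to matrix rings, Laurent series, calculus of fractions or prime spectra.
2. For Theorem C, two short computations replace all the input from [GY1, GY2]. They are equations (2) and (5) below.
3. Theorem A(a) is also proved for finite fields and without the proviso on twists. Proposition 4, which underlies Theorems B and C, allows parameters that are roots of unity.

We keep the elementary steps of [GY]: restriction and inflation of cocycles, the linear algebra of bicharacters, and identity (4). Our centralizer argument for tori is a condensed form of the idea in [GY, Proposition 8.1]. No result of [GY] is assumed.

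## 2. Proof of Theorem A

We use Goldie's theorem: a ring $B$ is semiprime right Goldie if and only if it is a right order in a semisimple ring $Q$. In that case $B^d$ contains no infinite direct sum of nonzero right submodules, and every element of $B$ with zero right annihilator is a unit of $Q$ [GW, Chapters 5–6].

It is classical that $B[x]$ is then semiprime right Goldie. Indeed, $Q[x]$ is semiprime and right noetherian, so it has a semisimple quotient ring. Clearing the denominators of coefficients shows that $B[x]$ is a right order in that ring.

**Lemma 1.** *If $K$ is infinite and $B$ is semiprime right Goldie, then $\operatorname{AD}(B[x])\subseteq\operatorname{AD}(B)$.*

*Proof.* Let $f\in B[x]$ be regular of degree $d$. For $a\in K$, let $I_a$ be the right annihilator of $f(a)$ in $B$. If $v\in I_a$, then $x-a$ divides $fv$. Computing in $B\otimes_KK(x)$, we therefore get a map of right $B$-modules
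$$\bigoplus_{a\in K}I_a\longrightarrow B[x]_{<d}\cong B^d,\qquad (v_a)\longmapsto f\cdot\sum_a\frac{v_a}{x-a}.$$
It is injective, because $f$ is regular and the functions $1/(x-a)$ are linearly independent over $K$. So for all but finitely many $a$ we have $I_a=0$, and then $f(a)$ is a unit of $Q=\operatorname{Fract}B$.

Let $E$ be the algebra of functions $K\to Q$ modulo the functions of finite support. We have shown that evaluation $B[x]\to E$ sends regular elements to units. It therefore extends to $\operatorname{Fract}B[x]\to E$.

Hence any $\alpha\in\operatorname{AD}(B[x])$ is a product of commutators of units of $E$. Choose functions representing these units and their inverses. The inverse relations and the commutator identity hold at all but finitely many $a\in K$. Evaluating at one such $a$ gives $\alpha\in[Q^\times,Q^\times]$. ∎

**Proof of (a).** Let $d$ be a cocycle on $\Gamma\times\mathbb Z$, with restriction $c$ to $\Gamma$. The algebra $A[x]^d$ is free on $1,x,x^2,\dots$ as a left and as a right module over its subalgebra $A^c$. So regular elements of $A^c$ stay regular, and $\operatorname{Fract}A^c\subseteq\operatorname{Fract}A[x]^d$. Thus
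$$\operatorname{AD}(A^c)\subseteq\operatorname{AD}(A[x]^d).$$
Every cocycle $c$ on $\Gamma$ is the restriction of $d((s,m),(t,n))=c(s,t)$. For this $d$ we have $A[x]^d=A^c[x]$, so the inclusion is an equality by Lemma 1. The two intersections therefore coincide. ∎

**Proof of (b).** Clearly $A[x]$ is finitely generated, each $F_k(A[x])$ is finite-dimensional, and $F_0(A[x])=K$.

Let $S=K^\times$ act on $A[x]$ by rescaling $x$. A filtered automorphism commuting with $S$ preserves the weight spaces $Ax^n$. It therefore preserves $A$ and $Ax\cap F_1(A[x])=Kx$. So the centralizer of $S$ in $\operatorname{Aut}_{\rm fl}A[x]$ is $\operatorname{Aut}_{\rm fl}A\times S$.

Let $H$ be a maximal torus of $\operatorname{Aut}_{\rm fl}A$. Any torus containing $H\times S$ centralizes $S$, so it has the form $H'\times S$ with $H\subseteq H'\subseteq\operatorname{Aut}_{\rm fl}A$. A direct factor of a torus is a torus, so $H'=H$. Thus $H\times S$ is maximal, and (b) is (a) with $\Gamma=X(H)$. ∎

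This completes the proof of Theorem A.

## 3. Two complements

These remarks extend Theorem A beyond the setting of [GY].

**Twists that are not semiprime Goldie.** Such twists exist. If $K$ has characteristic $p$ and $a\notin K^p$, the $\mathbb Z/p$-graded field $K(a^{1/p})$ has the non-semiprime twist $K[\mathbb Z/p]$. In general, define $\operatorname{tw}_\Gamma$ by intersecting over those twists for which $\operatorname{AD}$ is defined. The proof above applies unchanged once we know:

*If $R=A[x]^d$ is semiprime right Goldie, then so is $B=A^c$, where $c$ is the restriction of $d$.*

To see this, write $R=B[x;\sigma]$, where $\sigma$ multiplies $A_s$ by $d((0,1),(s,0))/d((s,0),(0,1))$. The ascending chain condition on right annihilators passes to subrings. Independent right ideals of $B$ generate independent right ideals of $R$. So $B$ is right Goldie.

The sum $J$ of the nilpotent ideals of $B$ is nil and $\sigma$-stable. Nil subrings of right Goldie rings are nilpotent [La], so $J[x;\sigma]$ is a nilpotent ideal of $R$. Hence $J=0$.

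**Finite fields.** Lemma 1, and hence Theorem A(a), also holds for finite $K$. Here we use the Dieudonné determinant $GL_n(D)\to D^\times/[D^\times,D^\times]$ of a division ring $D$. It sends a central scalar $\alpha$ to the class of $\alpha^n$. If $D\neq\mathbb F_2$, its kernel is the commutator subgroup [Ar, Chapter IV].

Write $\operatorname{Fract}B=\prod_i M_{n_i}(D_i)$, so that $\operatorname{Fract}B[x]=\prod_i M_{n_i}(D_i(x))$. Let $1\ne\alpha\in\operatorname{AD}(B[x])$; in particular no $D_i$ is $\mathbb F_2$. Taking determinants gives $\alpha^{n_i}\in[D_i(x)^\times,D_i(x)^\times]$. The leading-coefficient homomorphism $D_i(x)^\times\to D_i^\times$ then gives $\alpha^{n_i}\in[D_i^\times,D_i^\times]$. So $\alpha$ lies in the commutator subgroup of each $GL_{n_i}(D_i)$, that is, $\alpha\in\operatorname{AD}(B)$.

## 4. The computation theorems

In this section $K$ is arbitrary. Consider an iterated Ore extension
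$$A=K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n],\qquad \sigma_k(x_j)=\lambda_{kj}x_j\quad(j<k),$$
with $\lambda_{kj}\in K^\times$. It is a noetherian domain. Put $\delta_1=0$, $\lambda_{kk}=1$ and $\lambda_{jk}=\lambda_{kj}^{-1}$.

Let $\chi$ be the alternating bicharacter on $\mathbb Z^n$ with $\chi(e_k,e_j)=\lambda_{kj}$, and let $\langle\chi\rangle$ be the group generated by its values. If $A$ is $\Gamma$-graded with each $x_i$ homogeneous, define $\pi:\mathbb Z^n\to\Gamma$ by $\pi(e_i)=\deg x_i$. Each $\delta_k$ is then homogeneous of degree $\pi(e_k)$.

When all $\delta_k$ vanish, $A$ is the quantum affine space $\mathcal O_\chi$. Inverting its generators gives the quantum torus $\mathcal T_\chi$.

The algebra $A$ is a *CGL extension* if each $\delta_k$ is locally nilpotent and a torus $H$ acts rationally on $A$ by automorphisms as follows:

- each $x_i$ is an $H$-eigenvector;
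- for each $k$ there is $h_k\in H$ with $h_kx_j=\lambda_{kj}x_j$ for $j<k$, and with $h_kx_k=\lambda_kx_k$ for some $\lambda_k$ that is not a root of unity.

In a *symmetric* CGL extension, $\delta_k(x_j)$ lies in the subalgebra generated by $x_{j+1},\dots,x_{k-1}$, and there are $h_j^*\in H$ with $h_j^*x_k=\lambda_{jk}x_k$ for all $k>j$. We need only these two parts of the definition of symmetry.

**Theorem B** ([GY, Theorem 4.4]). *Grade $\mathcal T_\chi$ by a surjection $\pi:\mathbb Z^n\to\Gamma$, with $\Gamma$ free abelian. Every graded subalgebra $R$ with $\mathcal O_\chi\subseteq R\subseteq\mathcal T_\chi$ satisfies*
$$\operatorname{tw}_\Gamma(R)=\langle\chi(\ker\pi,\mathbb Z^n)\rangle.$$

**Theorem C** ([GY, Theorem 5.6]). *Let $A$ be a CGL extension, graded by $X(H)$. Put $V=\{k:\delta_k=0\}$ and $W=\{k:\delta_k\neq0\}$. Assume that the $\pi(e_i)$, $i\in V$, are linearly independent.*

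*(a) For $k\in W$ choose $b_k\in\ker\pi$ with $b_k-e_k\in\sum_{j<k}\mathbb Ze_j$. Then*
$$\operatorname{tw}_{X(H)}(A)=\langle\lambda_k,\ \chi(b_k,e_i)\ :\ k\in W,\ i\in V,\ i<k\rangle.$$

*(b) If $A$ is symmetric, then $\operatorname{tw}_{X(H)}(A)=\langle\lambda_k:k\in W\rangle$.*

Such $b_k$ exist: take $e_k+e_j-m$, where $x^m=x_1^{m_1}\cdots x_n^{m_n}$ occurs in some nonzero $\delta_k(x_j)$.

### A common formula

Call $A$ *admissible* if each $\delta_k$ is locally nilpotent and $\sigma_k\delta_k=q_k\delta_k\sigma_k$ for some $q_k\in K^\times$. Quantum affine spaces are admissible. So are CGL extensions, with $q_k=\lambda_k$: apply $h_k$ to $\delta_k(a)=x_ka-\sigma_k(a)x_k$.

**Lemma 2.** *If $A$ is admissible, then $\operatorname{AD}(A)=\langle\chi\rangle$.*

*Proof.* Order the monomials lexicographically, comparing exponents of $x_n$ first. By induction on $n$,
$$x^ax^b=\Big(\prod_{k>j}\lambda_{kj}^{a_kb_j}\Big)x^{a+b}+\text{lower terms}.\tag{1}$$
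So the leading coefficient is multiplicative modulo $\langle\chi\rangle$. It extends to a homomorphism $(\operatorname{Fract}A)^\times\to K^\times/\langle\chi\rangle$, which kills commutators and is the quotient map on $K^\times$. Hence $\operatorname{AD}(A)\subseteq\langle\chi\rangle$.

Conversely, fix $j<k$ and write $x,\delta,q$ for $x_k,\delta_k,q_k$. If $\delta(x_j)=0$, then $\lambda_{kj}=xx_jx^{-1}x_j^{-1}$. Otherwise let $u=\delta^r(x_j)$ be the last nonzero iterate. Put $v=\delta^{r-1}(x_j)$ and $\mu=\lambda_{kj}q^{r-1}$. Then $xu=\mu q\,ux$ and $xv=\mu\,vx+u$. The nonzero element $z=u+\mu(1-q)vx$ therefore satisfies
$$xz=\mu q\,ux+\mu(1-q)(\mu vx+u)x=\mu\,zx.\tag{2}$$
Thus $\mu q$ and $\mu$ are both commutators. Hence $q$ and $\lambda_{kj}=\mu q^{1-r}$ lie in $\operatorname{AD}(A)$. ∎

The first paragraph adapts the leading-coefficient argument for quantum affine spaces in [AD, Proposition 3.9]. The element $z$ is modelled on the normal element of the quantized Weyl algebra; compare Cauchon's deleting derivations map [Ca].

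For a cocycle $c$, the function $\beta(s,t)=c(s,t)/c(t,s)$ is an alternating bicharacter. On a free abelian group, every alternating bicharacter arises in this way [AST, Proposition 1].

**Lemma 3.** *Let $A$ be admissible and graded, with homogeneous generators $x_i$. Then $A^c$ is admissible, with bicharacter $\chi_\beta(a,b)=\chi(a,b)\,\beta(\pi a,\pi b)$.*

*Proof.* Twisting only rescales the ordered monomials. Let $g=\deg x_k$, and let $a\in K\langle x_1,\dots,x_{k-1}\rangle$ have degree $s$. Then
$$x_k*a=\beta(g,s)\,\sigma_k(a)*x_k+c(g,s)\,\delta_k(a).$$
So $A^c$ is an iterated Ore extension with $\sigma_k'(a)=\beta(g,s)\sigma_k(a)$ and $\delta_k'(a)=c(g,s)\delta_k(a)$. The map $\delta'_k$ is locally nilpotent, and $\sigma'_k\delta'_k=q_k\delta'_k\sigma'_k$ because $\beta(g,s+g)=\beta(g,s)$. ∎

**Proposition 4.** *Let $A$ be admissible and graded by a free abelian group $\Gamma$ of finite rank, with homogeneous generators $x_i$. Suppose that $\pi$ is surjective, or that $K$ is not algebraic over a finite field. Then*
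$$\operatorname{tw}_\Gamma(A)=G:=\langle\chi(\ker\pi,\mathbb Z^n)\rangle.\tag{3}$$

*Proof.* By Lemmas 2 and 3, $\operatorname{tw}_\Gamma(A)=\bigcap_\beta\langle\chi_\beta\rangle$. Choose bases $(v_i)$ of $\mathbb Z^n$ and $(g_i)$ of $\Gamma$ such that $\pi(v_i)=d_ig_i$ with $d_i\ge1$ for $i\le r$, and $\pi(v_i)=0$ for $i>r$. Then $\langle\chi_\beta\rangle$ is generated by $G$ and the scalars
$$\chi(v_i,v_j)\,t_{ij}^{d_id_j}\qquad(i<j\le r),$$
where the $t_{ij}=\beta(g_i,g_j)$ can be chosen freely. In particular the intersection contains $G$.

If $\pi$ is surjective, all $d_i=1$. The choice $t_{ij}=\chi(v_i,v_j)^{-1}$ gives $\langle\chi_\beta\rangle=G$.

In the other case $K$ contains $\mathbb Q$ or $\mathbb F_p(t)$, so $K^\times$ has infinite rank. Choose the $t_{ij}$ multiplicatively independent modulo the finitely generated group $\langle\chi\rangle$. Then $\langle\chi_\beta\rangle\cap\langle\chi\rangle=G$, and both groups occur in the intersection. ∎

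**Proof of Theorem B.** For each $c$, the algebra $\mathcal T_\chi^c$ is obtained from $\mathcal O_\chi^c$ by inverting the generators. So $R^c$ is an Ore domain with the same quotient ring as $\mathcal O_\chi^c$. Apply Proposition 4 to $\mathcal O_\chi$. ∎

**Proof of Theorem C.** Since $\lambda_1$ is not a root of unity, $K$ is not algebraic over a finite field. So (3) holds, whether or not $\pi$ is surjective.

For any choice of the $b_k$ as in (a), the $e_i$ ($i\in V$) and $b_k$ ($k\in W$) form a unitriangular basis of $\mathbb Z^n$. By the independence hypothesis, the $b_k$ form a basis of $\ker\pi$. Thus $G$ is generated by the groups $\chi(b_k,\mathbb Z^n)$.

If $a\in\sum_{j<i}\mathbb Ze_j$, then $\chi(e_i,a)$ is the value of the character $\pi(a)$ at $h_i$. Hence
$$\chi(b_k,e_i)=1\quad(i>k),\qquad \chi(b_k,e_k)=\chi(e_k,e_k-b_k)=\lambda_k.\tag{4}$$

(a) Let $G'$ be the group in the statement. By (4), $G'\subseteq G$. We show that $\chi(b_k,\mathbb Z^n)\subseteq G'$ by induction on $k\in W$. The lattice $\mathbb Z^n$ is generated by three families, and $\chi(b_k,\cdot)$ maps each into $G'$:

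- the $e_i$ with $i\ge k$, by (4);
- the $e_i$ with $i\in V$ and $i<k$, by the definition of $G'$;
- the $b_j$ with $j\in W$ and $j<k$, by induction, since $\chi(b_k,b_j)=\chi(b_j,b_k)^{-1}$.

(b) Fix $k\in W$, and let $j<k$ be the *largest* index with $u=\delta_k(x_j)\ne0$. Let $x^m$ be the leading monomial of $u$, and take $b_k=e_j+e_k-m$. By symmetry, $m$ is supported strictly between $j$ and $k$.

We claim that $\chi(e_i,b_k)=1$ for all $i\ne j,k$. For $i>k$ this is (4). For $i<j$, the scalar $\chi(e_i,b_k)$ is the value of the trivial character $\pi(b_k)$ at $h_i^*$.

For $j<i<k$, apply $\delta_k$ to the relation $x_ix_j=\lambda_{ij}x_jx_i+\delta_i(x_j)$. By the choice of $j$, the map $\delta_k$ kills the subalgebra generated by $x_{j+1},\dots,x_{k-1}$. This subalgebra contains both $x_i$ and $\delta_i(x_j)$, so
$$\lambda_{ki}\,x_iu=\lambda_{ij}\,ux_i.\tag{5}$$
Comparing leading coefficients by (1) gives $\chi(e_i,m)=\lambda_{ij}\lambda_{ik}=\chi(e_i,e_j+e_k)$. This proves the claim.

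By the claim, $1=\chi(b_k,b_k)=\chi(b_k,e_j)\,\chi(b_k,e_k)$. So (4) gives $\chi(b_k,e_j)=\lambda_k^{-1}$. Thus $\chi(b_k,\mathbb Z^n)=\langle\lambda_k\rangle$, and $G=\langle\lambda_k:k\in W\rangle$. ∎
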